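\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\title{\bfseries Moving point sources in arbitrary smooth acoustic media: recovery from a boundary patch and from finitely many receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

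\begin{abstract}
We study the recovery of the trajectories and intensities of moving point sources in a known smooth medium in $\R^3$. Qiu, Xu and Zhao proved uniqueness from the pressure on the whole boundary of a surrounding domain. We show that an arbitrarily small boundary patch suffices, in the optimal observation time. If the domain is convex, the patch can lie anywhere. For subsonic sources, finitely many points of the patch suffice: almost every choice of $8m$ receivers determines all systems of at most $m$ noncolliding sources, and any given system is determined by almost every choice of $4m+1$ receivers. The medium may have caustics and trapped rays, the intensities are arbitrary integrable functions, and no source position is prescribed. Under a priori bounds, recovery from $8m$ receivers is H\"older stable. Without a speed restriction, no finite set of receivers suffices, even in a homogeneous medium.
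\end{abstract}

\noindent\textit{Keywords:} moving point sources, partial data, point receivers, caustics, uniqueness, stability.
\medskip

\noindent\textit{2020 Mathematics Subject Classification:} Primary 35R30; Secondary 35L05.

\section{Introduction}

To track an acoustic emitter, one has to find its position and its strength at each time from the radiated pressure. The pressure is usually recorded by a few sensors, often on one side of the emitter only, after the medium has refracted the signal. This paper asks how much data is needed when nothing is assumed about the rays of the medium.

In a homogeneous medium the retarded potential is explicit. Algebraic reconstructions are given in \cite{NIO,Ohe}. The trajectory is determined by four receivers when the signal is known and periodic \cite{HKZ}, and with Lipschitz stability by six receivers when the intensity is a known constant \cite{AET}. Trajectory and intensity are recovered together in \cite{WKT}, and electromagnetic sources are treated in \cite{LHZ}.

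The closest work is that of Qiu, Xu and Zhao \cite{QXZ} on inhomogeneous media. Their main theorem \cite[Theorem~1]{QXZ} recovers a source with Lipschitz trajectory and integrable intensity from the pressure on an entire enclosing surface, and it extends to finite sums \cite[Remark~2.4]{QXZ}. They also prove Lipschitz stability for one source and four receivers \cite[Theorem~2]{QXZ}. That result requires a Green function with a single singular arrival, a rank condition throughout the source region, a positive lower bound on the intensity, and prescribed endpoints of the trajectory.

We use the model of \cite{QXZ}:
\begin{equation}\label{eq:wave}
 Pu:=n(x)\partial_t^2u-\Delta u=F\quad\text{in }\R^3\times\R,
 \qquad u=0\quad\text{for }t<0,
\end{equation}
where $n=1+q\geq n_0>0$ is known and $q\in C_c^\infty(\Omega)$. Here $\Omega$ is a bounded domain with smooth boundary $\Gamma$, outer normal $\nu$ and exterior $E=\R^3\setminus\overline\Omega$. Given a compact set $D_0\subset\Omega$, a \emph{source} is a measure
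\begin{equation}\label{eq:source}
 F=\sum_{l=1}^m\lambda_l(t)\delta_{a_l(t)}(x),\qquad
 a_l\in C([0,T_0];D_0),\quad \lambda_l\in L^1(0,T_0;\R),
\end{equation}
with $\lambda_l=0$ outside $(0,T_0)$. The graphs $\{(a_l(s),s):0\leq s\leq T_0\}$ are its \emph{world lines}.

By \cite[Appendix~A]{QXZ}, \eqref{eq:wave} has a unique solution, and $\int u(x,t)\eta(t)\dd t$ is smooth in $x\notin D_0$ for each $\eta\in C_c^\infty(\R)$. This defines the \emph{waveform} $u(x,\cdot)\in\mathcal D'(\R)$ at every $x\notin D_0$. Let $d$ be the distance of the complete metric $g=n\dd x^2$. A signal emitted at $Z=(y,s)$ first reaches $x$ at time
\[
 r_x(Z)=s+d(x,y).
\]
Finite speed of propagation says that
\begin{equation}\label{eq:speed}
 u=0\quad\text{in the open set }\Big\{(x,t):t<\min_{\supp F}r_x\Big\}.
\end{equation}
We call a nonempty relatively open set $\Sigma\subset\Gamma$ \emph{exposed} if
\begin{equation}\label{eq:exposed}
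 (x-y)\cdot\nu(x)>0\qquad\text{for all }x\in\Sigma,\ y\in D_0\cup\supp q.
\end{equation}
If $\Omega$ is convex, every $\Sigma$ is exposed. For general $\Omega$, every small patch around a point of contact with a supporting plane is exposed.

Our results hold for every $n$ as above.
\begin{itemize}
\item The pressure on $\Gamma$, or on any exposed patch, determines the source in exactly the region permitted by \eqref{eq:speed} (Theorem~\ref{thm:patch}). The trajectories may be H\"older continuous of any order above $1/2$. This contains \cite[Theorem~1]{QXZ}.
\item For at most $m$ subsonic sources that do not collide, $8m$ generic points of an exposed patch suffice (Theorem~\ref{thm:points}), with conditional H\"older stability (Theorem~\ref{thm:stability}). Thus for one subsonic source, eight receivers replace the whole boundary.
\item The speed restriction in the second result cannot be omitted (Proposition~\ref{prop:silent}).
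\end{itemize}
None of the four hypotheses of \cite[Theorem~2]{QXZ} listed above is needed. Our stability theorem does not contain that result, since it uses more receivers and has a non-explicit exponent. We do not claim that our numbers of receivers are minimal.

Several ingredients come from earlier work. Continuation past the trajectories, and the splitting of a waveform into a direct wave and a Volterra tail, are from \cite{QXZ}. The use of an exterior domain of dependence to handle partial Dirichlet data goes back to work on initial-value sources in thermoacoustic tomography \cite{FPR,SU}. For locating a single point of Euclidean space from differences of arrival times, the generic counts five and eight are due to Boutin and Kemper \cite{BK}. We add two main tools. One is a Lipschitz estimate near a first arrival whose constant does not depend on the sources. The other is a dimension count showing that generic receivers always observe a point where this estimate applies, whatever the cut loci are.

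Sections~\ref{sec:patch} and~\ref{sec:points} treat patches and point receivers, and Section~\ref{sec:stability} treats stability. Appendix~\ref{app:Green} contains the facts needed about the Green function, and Appendix~\ref{app:silent} contains the counterexample.

\section{Inverse moving source problem: partial boundary measurements}\label{sec:patch}

In this section the speed is unrestricted. We assume only that
\begin{equation}\label{eq:thin}
 \mathcal H^2\big(a_l([0,T_0])\big)=0\qquad\text{for every }l,
\end{equation}
where $\mathcal H^2$ is two-dimensional Hausdorff measure. This holds if $a_l$ is H\"older continuous of order greater than $1/2$.

\begin{theorem}\label{thm:patch}
Let $\Sigma$ be exposed, or let $\Sigma=\Gamma$. Let $F_1,F_2$ be sources satisfying \eqref{eq:thin}, with any numbers of terms, and let $u_1,u_2$ be their fields. Then
\[
 u_1=u_2\ \text{ on }\Sigma\times(0,T)
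 \quad\Longleftrightarrow\quad
 F_1=F_2\ \text{ in }\mathcal V=\{(y,s):s+d(y,\Sigma)<T\}.
\]
In particular, if $T\geq T_0+\max_{y\in D_0}d(y,\Sigma)$, equal data imply $F_1=F_2$. For single sources $F_j=\lambda_j\delta_{a_j}$, this means that $\lambda_1=\lambda_2$ almost everywhere and $a_1=a_2$ on $\supp\lambda_1$.
\end{theorem}

We need two lemmas. Write $w_\eps=\rho_\eps*_tw$, where $\rho_\eps$ is a mollifier supported in $(-\eps,\eps)$. The first lemma is the continuation argument of \cite{QXZ}, which works under \eqref{eq:thin}.

\begin{lemma}\label{lem:continuation}
Let $w$ be the field of a source $F$ satisfying \eqref{eq:thin}. If $w=0$ on $\omega\times(-\infty,b)$ for a nonempty open set $\omega\subset E$, then $F=0$ in $\{s+d(y,\omega)<b\}$.
\end{lemma}

\begin{proof}
Let $K$ be the union of the sets $a_l([0,T_0])$, and let $D=\R^3\setminus K$. For $p\in D$, radial projection from $p$ to the unit sphere is Lipschitz on $K$. Hence the half-lines from $p$ that meet $K$ fill a Lebesgue null set. A segment $[p,p']$ with endpoints in $D$ can therefore be replaced by a path $[p,z]\cup[z,p']\subset D$, with $z$ arbitrarily close to its midpoint. Applying this to nearly minimizing polygons with vertices in the dense set $D$ shows that $D$ is connected and that its intrinsic distance $d_D$ equals $d$.

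By \cite[Lemma~2.1]{QXZ}, $w_\eps$ belongs to $C^\infty(\R;L^2(\R^3))$ and is a smooth solution of $Pw_\eps=0$ in $D\times\R$. It vanishes on $\omega\times(-\infty,b-\eps)$. Tataru's theorem \cite{Tataru}, in the form \cite[Lemma~2.3]{QXZ}, says that such a solution vanishes wherever $t+d_D(x,\omega)<b-\eps$. Since $K$ is null, $w_\eps=0$ as a distribution in $\{t+d(x,\omega)<b-\eps\}$. Apply $P$ and let $\eps\to0$.
\end{proof}

A geodesic from $D_0$ to $x\in\Gamma$ is straight after its last visit to $D_0\cup\supp q$. If $x$ lies in an exposed patch, the final unit velocity $\xi$ of every such geodesic therefore satisfies
\begin{equation}\label{eq:outgoing}
 \xi\cdot\nu(x)\geq c(x)>0.
\end{equation}

\begin{lemma}\label{lem:ball}
Let $\Sigma$ be as in Theorem~\ref{thm:patch}. Let $S\subset D_0\times[0,T_0]$ be compact and nonempty, put $\phi(x)=\min_Sr_x$, and suppose that $\inf_\Sigma\phi<T$. Then there is $x_0\in\Sigma$ with the following property. For every sufficiently small ball $B$ centered at $x_0$, there is $b\in(\phi(x_0),T)$ such that
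\begin{equation}\label{eq:late}
 \phi(x)+|x-x_0|>b\qquad\text{on }\partial B\cap\overline E.
\end{equation}
\end{lemma}

\begin{proof}
By compactness, it suffices to arrange that $\phi(x_0)<T$ and that $\phi(x)+|x-x_0|>\phi(x_0)$ on $\partial B\cap\overline E$. If $\Sigma=\Gamma$, let $x_0$ minimize $\phi$ on $\Gamma$. Every path from $D_0$ to $\overline E$ meets $\Gamma$, so $\phi\geq\phi(x_0)$ on $\overline E$, which is enough.

If $\Sigma$ is exposed, take any $x_0\in\Sigma$ with $\phi(x_0)<T$, and take $B$ so small that $n=1$ on it. Suppose that $x\in\partial B$ and $\phi(x)+|x-x_0|\leq\phi(x_0)$. Choose $(y,s)\in S$ with $s+d(y,x)=\phi(x)$. A minimizing geodesic from $y$ to $x$, followed by $[x,x_0]$, has length at most $\phi(x_0)-s\leq d(y,x_0)$, so it is a geodesic. By \eqref{eq:outgoing}, $(x_0-x)\cdot\nu(x_0)\geq c(x_0)|x_0-x|$. For small $B$ this forces $x\in\Omega$.
\end{proof}

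\begin{proof}[Proof of Theorem~\ref{thm:patch}]
Put $w=u_1-u_2$ and $S=\supp(F_1-F_2)$. If $S\cap\mathcal V=\varnothing$, then $w$ vanishes near $\Sigma\times(0,T)$ by \eqref{eq:speed}.

Conversely, suppose that the data agree but $S$ meets $\mathcal V$. Take $\phi,x_0,B,b$ from Lemma~\ref{lem:ball}, with $B$ so small that $\overline B$ misses $D_0\cup\supp q$, that $\overline B\cap\Gamma\subset\Sigma$, and that $B\cap E$ is a Lipschitz domain. The function $v=w_\eps$ is a smooth solution of $v_{tt}=\Delta v$ near $\overline B\times\R$. By \eqref{eq:speed} it vanishes for $t<\phi(x)-\eps$. Since $\phi>0$ on $\Sigma$, the waveforms of $w$ on $\Sigma$ vanish for all $t<T$, and so $v=0$ on $\Sigma\times(-\infty,T-\eps)$.

Choose a smooth nonincreasing $\zeta\geq0$ that is positive exactly on $(-\infty,b-\eps)$, and set
\[
 e(t)=\int_{B\cap E}\zeta(t+|x-x_0|)\big(v_t^2+|\nabla v|^2\big)\dd x.
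\]
At each boundary point of $B\cap E$ where the weight is nonzero, we have $v_t=0$. On $\Gamma$ this follows from $b<T$, and on $\partial B$ it follows from \eqref{eq:late}. Integration by parts gives
\[
 e'(t)=\int_{B\cap E}\zeta'(t+|x-x_0|)
 \Big(v_t^2+|\nabla v|^2-2v_t\nabla v\cdot\frac{x-x_0}{|x-x_0|}\Big)\dd x\leq0.
\]
Since $e=0$ for $t<-\eps$, we get $e\equiv0$. Integrating $v_t=0$ in time and letting $\eps\to0$ shows that $w=0$ where $x\in B\cap E$ and $t+|x-x_0|<b$.

For small $\varrho>0$, apply Lemma~\ref{lem:continuation} with $\omega=E\cap B(x_0,\varrho)$ and with $b-\varrho$ in place of $b$. As $x_0\in\overline\omega$, the set $S$ misses $\{r_{x_0}<b-\varrho\}$. Hence $\phi(x_0)\geq b$, a contradiction.

For the stated range of $T$, the set $\mathcal V$ contains $D_0\times[0,T_0)$, and the sources have no mass at $s=T_0$. The last assertion follows by testing against $\eta(t)$ and $x\eta(t)$ and using the continuity of $a_1,a_2$.
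\end{proof}

\begin{remark}
The equivalence shows that the observation time is optimal. Some condition on $\Sigma$ is also necessary. If $n=1$, $\Omega$ is nonconvex and $\Sigma$ is flat, then $D_0$ may contain two points that are mirror images in the plane of $\Sigma$. Stationary sources with the same intensity at these points give the same data.
\end{remark}

In this class of sources the patch cannot be replaced by a finite set. The following is proved in Appendix~\ref{app:silent}.

\begin{proposition}\label{prop:silent}
Let $n=1$, let $D_0$ have nonempty interior, and let $x_1,\dots,x_N\notin D_0$ be distinct. There are a Lipschitz trajectory $a$ and a continuous $\lambda\not\equiv0$ such that the waveforms of $\lambda\delta_a$ vanish identically at every $x_i$. Thus the positive intensities $1$ and $1+c\lambda$, with $c$ small, cannot be distinguished.
\end{proposition}

\section{Inverse moving source problem: finitely many receivers}\label{sec:points}

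Let $\Sc_m$ be the class of sources \eqref{eq:source} with at most $m$ terms whose trajectories are Lipschitz and satisfy
\[
 \sqrt{n(a_l)}\,|a_l'|<1\quad\text{a.e.},\qquad
 a_l(s)\neq a_{l'}(s)\quad(l\neq l',\ 0\leq s\leq T_0).
\]
Different trajectories may visit the same point at different times. The intensities may change sign and vanish on arbitrary sets. By the triangle inequality,
\begin{equation}\label{eq:monotone}
 \text{every $r_x$ is strictly increasing along every world line,}
\end{equation}
with positive derivative almost everywhere. For receivers $X=(x_1,\dots,x_N)$, we write $r_i=r_{x_i}$ and assume
\begin{equation}\label{eq:time}
 T>T_0+\max_{i,\ y\in D_0}d(x_i,y).
\end{equation}
We say that $X$ \emph{determines} $F_1\in\Sc_m$ if no other $F_2\in\Sc_m$ has the same waveforms on $(0,T)$ at $x_1,\dots,x_N$.

\begin{theorem}\label{thm:points}
Let $\Sigma$ be exposed, and give $\Sigma^N$ the product surface measure.
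\begin{enumerate}
\item[\rm(i)] If $N\geq8m$, almost every $X\in\Sigma^N$ determines all sources in $\Sc_m$.
\item[\rm(ii)] If $N\geq4m+1$, each given $F_1\in\Sc_m$ is determined by almost every $X\in\Sigma^N$.
\end{enumerate}
\end{theorem}

If $\supp\lambda_l=[0,T_0]$ for every $l$, which is the activity condition of \cite{QXZ}, the world lines are the connected components of $\supp F$. The theorem then determines the number of sources and all pairs $(a_l,\lambda_l)$, up to relabeling.

The proof combines a local description of the waveforms, a local Lipschitz estimate and a genericity lemma.

\subsection{A Lipschitz estimate near a first arrival}

Recall that $y$ lies outside the cut locus $\Cut(x)$ exactly when there is a unique minimizing geodesic from $y$ to $x$ and its endpoints are not conjugate. The next lemma is proved in Appendix~\ref{app:Green}.

\begin{lemma}\label{lem:Green}
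Let $x\notin D_0$ and $Z_0=(y_0,s_0)\in D_0\times[0,T_0]$, with $y_0\notin\Cut(x)$. There are a ball $U$ centered at $Z_0$, a number $b>r_x(Z_0)$, a positive $A\in C^\infty(\overline U)$ and $W\in C^1(\overline U\times[0,b])$ with the following properties. The function $r_x$ is smooth on $\overline U$, and the field $v$ of every $f\in\Sc_1$ supported in $U$ satisfies
\begin{equation}\label{eq:split}
 v(x,t)=p(t)+\int_{\{r_x\leq t\}}W(Z,t)\dd f(Z)\quad(0<t<b),
 \qquad p\dd t=(r_x)_*(Af).
\end{equation}
\end{lemma}

Here $(r_x)_*$ is the push-forward of measures. If $f=\lambda\delta_a$, the density $p\in L^1$ takes the value $\lambda A/\beta$ at time $r_x(a(s),s)$, where $\beta=\frac{\mathrm d}{\mathrm ds}r_x(a(s),s)$.

\begin{proposition}\label{prop:local}
Let $U\subset\R^4$ be bounded. For $i=1,\dots,4$, suppose that \eqref{eq:split} holds at $x_i\notin D_0$ on $(0,b_i)$ for all $f\in\Sc_1$ supported in $U$. Assume that the coefficients $A_i$ and $W_i(\cdot,t)$ are bounded and Lipschitz on $U$, uniformly in $t$, that $\inf_UA_i>0$, and that
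\begin{equation}\label{eq:chart}
 |Z-Z'|\leq C\sum_i|r_i(Z)-r_i(Z')|\qquad(Z,Z'\in U).
\end{equation}
Let $f_1,f_2\in\Sc_1$ be supported in $U$, with fields $v_1,v_2$. Then
\begin{equation}\label{eq:local}
 |\langle f_1-f_2,\varphi\rangle|\leq C\|\varphi\|_{W^{1,\infty}(\R^4)}\,\delta,
 \qquad \delta=\sum_i\|(v_1-v_2)(x_i,\cdot)\|_{L^1(0,b_i)},
\end{equation}
for every $\varphi$ vanishing on $U\cap\bigcup_i\{r_i>b_i\}$. The constant is independent of $f_1,f_2$. If one of the two sources is zero, the same holds with a single receiver and without \eqref{eq:chart}.
\end{proposition}

\begin{proof}
We compare the sources at equal emitted mass, as in the monotone rearrangement of one-dimensional optimal transport.

\step{Step 1: parametrization by mass.}
Write $f_j=\lambda_j\delta_{a_j}$ with $\lambda_j$ Borel. For $0<k\leq\|\lambda_j\|_{L^1}$, let $s_j(k)$ be the least $s$ with $\int_0^s|\lambda_j|=k$, and put
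\[
 Y_j(k)=\big(a_j(s_j(k)),s_j(k)\big)\in\supp f_j,\qquad
 \sigma_j(k)=\operatorname{sgn}\lambda_j(s_j(k)).
\]
Then $|f_j|=(Y_j)_*\mathrm dk$ and $f_j=(Y_j)_*(\sigma_j\dd k)$. The total variation of $Y_j$ is at most $(1+n_0^{-1/2})T_0$. On the common range of $k$, set
\[
 \Ec(k)=\int_0^k|Y_1-Y_2|.
\]

\step{Step 2: estimates at one receiver.}
Fix $i$ and omit it from the notation. Let $p_j$ be the direct wave of $f_j$ in \eqref{eq:split}, and define
\[
 M_j(t)=|f_j|(\{r\leq t\}),\qquad M=\min(M_1,M_2),\qquad
 Q(t)=\int_0^t|p_1-p_2|+\Ec(M(t)).
\]
These functions are nondecreasing and vanish at $t=0$. By \eqref{eq:monotone} they are continuous, and
\begin{equation}\label{eq:quantile}
 r(Y_j(k))\leq t\quad\Longleftrightarrow\quad k\leq M_j(t).
\end{equation}
Since $r$ is injective on each world line, the push-forward causes no cancellation: $|p_j|\dd t=r_*(A|f_j|)$. With $\Lambda_j(k)=\int_0^k\sigma_jA(Y_j)$, we thus have
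\begin{equation}\label{eq:two}
 \int_0^t|p_j|=\int_0^{M_j(t)}A(Y_j)\dd k,\qquad
 \int_0^tp_j=\Lambda_j(M_j(t)).
\end{equation}
Subtract the first identities for $j=1,2$. The left sides differ by at most $\int_0^t|p_1-p_2|$, and the integrals over $(0,M(t))$ differ by at most $C\Ec(M(t))$. The lower bound on $A$ gives
\begin{equation}\label{eq:mass}
 |M_1(t)-M_2(t)|\leq CQ(t).
\end{equation}
The second identities now give $|(\Lambda_1-\Lambda_2)(M(t))|\leq CQ(t)$. As $M$ maps $[0,t]$ onto $[0,M(t)]$ and $Q$ is nondecreasing,
\begin{equation}\label{eq:signed}
 \sup_{0\leq k\leq M(t)}|\Lambda_1(k)-\Lambda_2(k)|\leq CQ(t).
\end{equation}

Let $\varphi$ be any bounded Lipschitz function on $U$, with $\|\varphi\|$ the sum of its supremum and Lipschitz constant. Put $\psi=\varphi/A$. By \eqref{eq:quantile},
\[
 \int_{\{r\leq t\}}\varphi\dd(f_1-f_2)
 =\int_0^{M(t)}\psi(Y_1)\dd(\Lambda_1-\Lambda_2)
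 +\int_0^{M(t)}\big(\psi(Y_1)-\psi(Y_2)\big)\dd\Lambda_2+R,
\]
where $|R|\leq\|\varphi\|\,|M_1(t)-M_2(t)|$. The function $\psi(Y_1)$ has supremum and total variation at most $C\|\varphi\|$, so the first integral is controlled by integration by parts and \eqref{eq:signed}. The second is at most $C\|\varphi\|\Ec(M(t))$ in absolute value. Therefore
\begin{equation}\label{eq:test}
 \Big|\int_{\{r\leq t\}}\varphi\dd(f_1-f_2)\Big|\leq C\|\varphi\|Q(t).
\end{equation}
Taking $\varphi=W(\cdot,t)$ bounds the difference of the tails in \eqref{eq:split}. It follows that $Q(t)\leq\delta+\Ec(M(t))+C\int_0^tQ$. Since $\Ec\circ M$ is nondecreasing, Gronwall's inequality yields
\begin{equation}\label{eq:Q}
 Q(t)\leq C\big(\delta+\Ec(M(t))\big),\qquad0\leq t\leq b.
\end{equation}
If one source is zero, then $M\equiv0$, and \eqref{eq:test} and \eqref{eq:Q} at $t=b$ prove the last assertion of the proposition.

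\step{Step 3: combining four receivers.}
Write $M_j^i$ and $M^i$ for the functions attached to $x_i$, and let $k_*=\min_iM^i(b_i)$. For $k\leq k_*$, Fubini's theorem and \eqref{eq:quantile} give
\[
 \int_0^k|r_i(Y_1)-r_i(Y_2)|
 =\int_0^\infty\big|\min(M_1^i(t),k)-\min(M_2^i(t),k)\big|\dd t.
\]
The last integrand vanishes unless $M^i(t)<k$, and this inequality forces $t<b_i$. Let $\mu$ be the sum over $i$ of the push-forwards of Lebesgue measure on $(0,b_i)$ by $M^i$. From \eqref{eq:chart}, \eqref{eq:mass} and \eqref{eq:Q},
\[
 \Ec(k)\leq C\int_{[0,k)}(\delta+\Ec)\dd\mu,\qquad0\leq k\leq k_*.
\]
The measure $\mu$ may have atoms, but the interval of integration is open at $k$. Iteration therefore produces only the strict simplices $\{k_1>\dots>k_J\}$, whose product measure is at most $\mu(\R)^J/J!$. Since $\mu(\R)=\sum_ib_i$, we obtain
\[
 \delta+\Ec(k_*)\leq\delta\exp\Big(C\sum_ib_i\Big).
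\]
Choose $i$ with $M^i(b_i)=k_*$. For this $i$, \eqref{eq:test} and \eqref{eq:Q} at $t=b_i$ give \eqref{eq:local}.
\end{proof}

\begin{remark}
Under the propagation and observation-time hypotheses of \cite[Section~3]{QXZ}, \eqref{eq:split} holds for the whole source region and observation interval. If \eqref{eq:chart} also holds there, \eqref{eq:local} is a global Lipschitz estimate from four receivers. It needs no upper or lower bound on the intensity and no knowledge of the endpoints.
\end{remark}

\subsection{Generic receivers}

Let $S\subset D_0\times\R$ be compact. A receiver $x$ \emph{isolates} $Z=(y,s)$ in $S$ if $Z$ is the only minimizer of $r_x$ on $S$ and $y\notin\Cut(x)$. A \emph{pattern} of type $(p,p')$ is a list of $p\geq1$ distinct points $Z_j=(y_j,s_j)\in D_0\times\R$, the first $p'$ of which are \emph{marked}. The configuration $X$ \emph{resolves} the pattern if one of the following holds:
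\begin{enumerate}
\item[(A)] some receiver isolates an unmarked point;
\item[(B)] four receivers isolate the same marked point $Z$, and their differentials $\mathrm dr_i(Z)$ are linearly independent.
\end{enumerate}
The independence in (B) is the rank condition of \cite{QXZ}, imposed at one point.

\begin{lemma}\label{lem:generic}
Let $\Sigma$ be exposed, and let $\mathcal Z\subset(\R^4)^p$ be a countable union of Lipschitz images of bounded subsets of $\R^k$. If $N>k+3p'$, almost every $X\in\Sigma^N$ resolves all patterns of type $(p,p')$ in $\mathcal Z$.
\end{lemma}

\begin{proof}
\textit{Step 1: parameters.}
Suppose that $X$ fails to resolve a pattern. If $x_i$ isolates $Z_j$, then $\mathrm dr_i(Z_j)=(-\sqrt{n(y_j)}\,\omega_i,1)$, where $\omega_i\in\mathbb S^2$ is the initial direction of the minimizing geodesic from $y_j$ to $x_i$. For a marked $Z_j$, these vectors span at most three dimensions, because (B) fails. The corresponding $\omega_i$ thus lie in an affine plane, and hence on a circle $C_j\subset\mathbb S^2$. Circles form a three-dimensional manifold, so
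\[
 \theta=(Z_1,\dots,Z_p,C_1,\dots,C_{p'})
\]
is a point of a manifold $\Theta$ of dimension $4p+3p'$.

\step{Step 2: every receiver is a critical value.}
We construct a countable family of smooth maps $\Phi$, from open subsets of $\Theta\times\R^2$ into $\Sigma$, independent of $X$ and of the pattern. It will have the property that, for each $i$, some member $\Phi_i$ and some $w_i\in\R^2$ satisfy
\begin{equation}\label{eq:critical}
 x_i=\Phi_i(\theta,w_i),\qquad\operatorname{rank}D_w\Phi_i(\theta,w_i)\leq1.
\end{equation}

Let $\gamma_{y,\omega}$ be the unit-speed geodesic leaving $y$ in direction $\omega$. By \eqref{eq:outgoing}, geodesics from $D_0$ meet $\Sigma$ transversally. By the implicit function theorem, all such intersections are described by countably many smooth local maps
\[
 \Psi(y,\omega)=\gamma_{y,\omega}(t(y,\omega))\in\Sigma.
\]
A variation of $\omega$ changes $\Psi$ by the value of a normal Jacobi field plus a multiple of the final velocity. Hence $D_\omega\Psi$ is singular exactly when the endpoints are conjugate. Where it is invertible, the travel time is locally a smooth function $\ell(y,x)$ of $(y,x)\in\R^3\times\Sigma$. Countably many such branches suffice. By the first variation formula, $\nabla_x\ell$ is the tangential part of the final velocity.

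Fix $x=x_i$. A \emph{first ray} is a minimizing geodesic from $y_j$ to $x$, where $Z_j$ minimizes $r_x$ on the pattern. There are four cases. In (b)--(d) we assume that (a) does not occur.
\begin{enumerate}
\item[(a)] Some first ray has conjugate endpoints. Take $\Phi=\Psi(y_j,\omega)$, with $w$ a local coordinate for $\omega$.
\item[(b)] There is exactly one first ray. Then $x$ isolates $Z_j$. Since (A) fails, $Z_j$ is marked, and the initial direction lies on $C_j$. Take $\Phi=\Psi(y_j,\omega(C_j,w^1))$, where $\omega(C_j,\cdot)$ is a local parametrization of $C_j$ depending smoothly on the circle.
\item[(c)] Two first rays, from $y_j$ and $y_l$ with possibly $j=l$, have different final velocities. These are unit vectors with positive normal components, so their tangential parts differ. Thus $x$ solves
\[
 s_j+\ell(y_j,x)-s_l-\tilde\ell(y_l,x)=0
\]
for two branches $\ell,\tilde\ell$, and the left side has nonzero gradient in $x$. Locally the solutions are $x=\Phi(\theta,w^1)$, and countably many such parametrizations suffice.
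\item[(d)] Two distinct first rays have the same final velocity. They are arcs of one geodesic, of different lengths, so we may assume that $y_l$ is an interior point of the ray from $y_j$. Then $y_l\notin\Cut(y_j)\cup\{y_j\}$, and the initial direction is a smooth function $\omega(y_j,y_l)$ on the open set of such pairs. Take $\Phi=\Psi(y_j,\omega(y_j,y_l))$.
\end{enumerate}
In each case \eqref{eq:critical} holds.

\step{Step 3: the dimension count.}
Fix one of the countably many choices of $\Phi_1,\dots,\Phi_N$, and put $k'=k+3p'<N$. Suppose first that $\mathcal Z$ is a linear subspace of dimension $k$, which is the only case needed for Theorems~\ref{thm:points}(i) and~\ref{thm:stability}. Then $\theta$ ranges over a manifold of dimension $k'$. Wherever \eqref{eq:critical} holds for all $i$, the smooth map
\[
 (\theta,w_1,\dots,w_N)\longmapsto\big(\Phi_i(\theta,w_i)\big)_{i=1}^N\in\Sigma^N
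\]
has rank at most $k'+N<2N$. By Sard's theorem the corresponding $X$ form a null set.

For general $\mathcal Z$ we use the following case of Yomdin's quantitative Sard theorem \cite{Yomdin,YC}. Let $\Phi$ be a smooth map from a closed planar disc to $\R^2$, and let $\kappa>0$. For $0<\eps<1$, the image of the set where the least singular value of $D\Phi$ is at most $\eps$ can be covered by $C\eps^{-1-\kappa}$ discs of radius $\eps$. The constant depends only on $\kappa$, the disc, and bounds on finitely many derivatives of $\Phi$.

After a countable decomposition, we may assume that each $(\theta,w_i)$ lies in a fixed product of closed coordinate balls, which $\Phi_i$ maps into a chart. We may also assume that the admissible $\theta$ can be covered by $O(\eps^{-k'})$ balls of radius $\eps$. If $\theta$ lies in such a ball, with center $\theta_0$, then $D_w\Phi_i(\theta_0,w_i)$ has least singular value $O(\eps)$, and $x_i$ is within $O(\eps)$ of $\Phi_i(\theta_0,w_i)$. Thus $x_i$ lies in a set of area $O(\eps^{1-\kappa})$ that depends only on $i$ and the ball. The exceptional $X$ have outer measure $O(\eps^{N(1-\kappa)-k'})$, which tends to zero with $\eps$ if $\kappa$ is small.
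\end{proof}

\subsection{Proof of Theorem~\ref{thm:points}}

\begin{proof}
For (i), apply Lemma~\ref{lem:generic} with $\mathcal Z=\{s_1=0\}$ to each type with $p+p'\leq2m$. Here
\[
 k+3p'=4p-1+3p'\leq8m-1.
\]
Being resolved is invariant under a common time shift. Hence almost every $X$ resolves all patterns with $p+p'\leq2m$. Fix such an $X$. Suppose that $F_1,F_2\in\Sc_m$ have the same data and that $S=\supp(F_1-F_2)$ is nonempty.

\step{Step 1: choice of a point.}
Consider the points of $S$ that minimize some $r_i$ on $S$. By \eqref{eq:monotone}, each world line contains at most one of them. Mark those that lie on a world line of $F_1$ and also on one of $F_2$. This gives a pattern with $p+p'\leq2m$, which $X$ resolves. A point isolated in this pattern is isolated in $S$. We obtain $Z_0\in S$ and receivers $x_i$, $i\in I$, that isolate it, with $|I|=1$ in case (A) and $|I|=4$ in case (B).

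\step{Step 2: localization.}
Choose a ball $U$ centered at $Z_0$ whose closure meets only the world lines through $Z_0$. There is at most one such line for each $F_j$, and only one altogether in case (A). Shrink $U$ so that Lemma~\ref{lem:Green} applies for all $i\in I$. In case (B), shrink it further so that \eqref{eq:chart} holds, by the inverse function theorem. Take $\chi\in C_c^\infty(U)$ equal to one near $Z_0$. Since $Z_0$ is the only minimizer of $r_i$ on $S$, and by \eqref{eq:time}, we can choose $b_i\in(r_i(Z_0),T)$ such that \eqref{eq:split} holds on $(0,b_i)$ and
\begin{equation}\label{eq:gap}
 r_i>b_i\quad\text{on }S\cap\supp(1-\chi),\qquad i\in I.
\end{equation}

\step{Step 3: contradiction.}
By \eqref{eq:gap} and \eqref{eq:speed}, the source $(1-\chi)(F_1-F_2)$ contributes nothing at $x_i$ before time $b_i$. Hence $f_1=\chi F_1$ and $f_2=\chi F_2$ have the same waveforms on $(0,b_i)$ for $i\in I$. Both belong to $\Sc_1$, and one is zero in case (A). Proposition~\ref{prop:local} gives $F_1=F_2$ near $Z_0$, contradicting $Z_0\in S$. This proves (i).

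\step{Step 4: a fixed source.}
For (ii), fix $F_1$. We show that the patterns arising in Step~1, for all $F_2$ and $X$, lie in a smaller family. Each marked point lies on one of the fixed Lipschitz world lines of $F_1$. At most $m-p'$ unmarked points lie on world lines of $F_2$.

Any remaining point has the form $(a(s),s)$, where $\lambda\delta_a$ is a term of $F_1$ and $F_1-F_2=\lambda\delta_a$ nearby. It is the earliest point of $S$ on that world line. Thus $s\in\supp\lambda$, while $\lambda$ vanishes on an interval ending at $s$. So $s$ is the right endpoint of a component of $\R\setminus\supp\lambda$, and the point belongs to a countable set depending only on $F_1$.

Lemma~\ref{lem:generic} therefore applies with $k=p'+4(m-p')$, for which $k+3p'=4m<N$. Almost every $X$ resolves all these patterns, and Steps~1--3 apply as before.
\end{proof}

\section{Stability from finitely many receivers}\label{sec:stability}

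For $L>1$, let $\Sc_m(L)$ consist of the sources in $\Sc_m$ with
\[
 \sqrt{n(a_l)}\,|a_l'|\leq1-L^{-1},\qquad
 |a_l-a_{l'}|\geq L^{-1}\ \ (l\neq l'),\qquad
 \|\lambda_l\|_{BV}+\|a_l'\|_{BV}\leq L.
\]
The $BV$ norm is the supremum plus the total variation. There is no lower bound on the intensities. For a measure $f$ on $\R^3$ or $\R^4$, put
\[
 \|f\|_*=\sup\{|\langle f,\varphi\rangle|:\|\varphi\|_{W^{1,\infty}}\leq1\}.
\]

\begin{theorem}\label{thm:stability}
Let $\Sigma$ be exposed and $N\geq8m$. For almost every $X\in\Sigma^N$ the following holds. Given $T$ satisfying \eqref{eq:time}, $L>1$ and an integer $k\geq0$, there are $C>0$ and $\gamma\in(0,1]$ such that all $F_1,F_2\in\Sc_m(L)$ satisfy
\begin{equation}\label{eq:holder}
 \int_0^{T_0}\|(F_1-F_2)(\cdot,t)\|_*\dd t\leq C\delta^\gamma,
 \qquad\delta=\sum_{i=1}^N\|(u_1-u_2)(x_i,\cdot)\|_{H^{-k}(0,T)}.
\end{equation}
In particular, for single sources,
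$\|\lambda_1-\lambda_2\|_{L^1}+\|\lambda_1(a_1-a_2)\|_{L^1}\leq C\delta^\gamma$.
\end{theorem}

Later arrivals may have passed through caustics. The only information we use about them is the following bound, proved in Appendix~\ref{app:Green}: there is $k_0$ such that the field $u$ of any source $F$ satisfies
\begin{equation}\label{eq:forward}
 \|u(x_i,\cdot)\|_{H^{-k_0}(0,T)}\leq C\|F\|_*.
\end{equation}

\begin{proof}
Take $X$ as in the proof of Theorem~\ref{thm:points}(i). We may assume that $k\geq k_0$. We first show that $\|F_1-F_2\|_*\leq C\delta^\gamma$ for some $C$ and $\gamma$. The argument repeats the uniqueness proof, with the support replaced by an analogue of the essential support of semiclassical analysis.

\step{Step 1: a limiting support.}
Suppose that no such estimate holds. For each integer $\alpha\geq1$ there is then a pair in $\Sc_m(L)$ whose difference $F^\alpha=F_1^\alpha-F_2^\alpha$ and data error $\delta_\alpha$ satisfy $\|F^\alpha\|_*>\alpha\delta_\alpha^{1/\alpha}$. The numbers $h_\alpha=\|F^\alpha\|_*/\alpha$ are positive and tend to zero. Call a sequence \emph{negligible} if it is $O(h_\alpha^J)$ for every $J$. Finite sums and positive powers of negligible sequences are negligible. Since $\delta_\alpha<h_\alpha^\alpha$, the sequence $\delta_\alpha$ is negligible. No subsequence of $\|F^\alpha\|_*=\alpha h_\alpha$ is negligible.

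Pass to a subsequence along which the numbers of terms are constant and all trajectories converge uniformly. The limits give two families, each of at most $m$ disjoint world lines. They satisfy $d(a(s),a(s'))\leq(1-L^{-1})|s-s'|$, and hence \eqref{eq:monotone}.

Let $S$ be the complement of the union of all open sets $O\subset\R^4$ such that $\|\psi F^\alpha\|_*$ is negligible for every $\psi\in C_c^\infty(O)$. Then $S$ is a compact subset of the limiting world lines. By a partition of unity, $\|\psi F^\alpha\|_*$ is negligible whenever $\psi\in C_c^\infty(\R^4\setminus S)$. In particular, $S$ is nonempty.

\step{Step 2: localization.}
Apply Steps~1 and~2 of the proof of Theorem~\ref{thm:points} to $S$ and the limiting world lines. They give $Z_0\in S$ and $I,U,\chi,b_i$ satisfying \eqref{eq:gap}. For large $\alpha$, the sources $f_j^\alpha=\chi F_j^\alpha$ belong to $\Sc_1$, and one of them is zero in case (A). Let $w_i^\alpha$ be the waveform of $f_1^\alpha-f_2^\alpha$ at $x_i$ on $(0,b_i)$.

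By \eqref{eq:gap}, there is $\chi_i\in C_c^\infty(\R^4)$ that equals one on $(D_0\times[0,T_0])\cap\{r_i\leq b_i\}$ and whose support misses $S\cap\supp(1-\chi)$. Before time $b_i$, the waveform of $(1-\chi)F^\alpha$ at $x_i$ equals that of $\chi_i(1-\chi)F^\alpha$. Hence \eqref{eq:forward} gives
\[
 \|w_i^\alpha\|_{H^{-k}(0,b_i)}\leq\delta_\alpha+C\|\chi_i(1-\chi)F^\alpha\|_*,
\]
and the right side is negligible.

\step{Step 3: interpolation.}
The functions $w_i^\alpha$ are bounded in $BV(0,b_i)$. Indeed, each direct wave in \eqref{eq:split} is a monotone reparametrization of $\chi\lambda A_i/\beta_i$, extended by zero. Here $\beta_i=1+\nabla_yd(x_i,a)\cdot a'\geq L^{-1}$, and $\lambda,a'$ are bounded in $BV$. The tails are bounded in $BV$ because $W_i$ is $C^1$. On a fixed interval, truncating and mollifying a bounded test function gives
\[
 \|w\|_{L^1}\leq C\big(h\|w\|_{BV}+h^{-k}\|w\|_{H^{-k}}\big),\qquad0<h<1.
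\]
Thus $\|w_i^\alpha\|_{L^1}\leq C\|w_i^\alpha\|_{H^{-k}}^{1/(k+1)}$ is negligible. By Proposition~\ref{prop:local}, $\|\psi F^\alpha\|_*$ is negligible for every smooth $\psi$ supported in a fixed neighborhood of $Z_0$. This contradicts $Z_0\in S$, so $\|F_1-F_2\|_*\leq C\delta^\gamma$.

\step{Step 4: time slices.}
For $F=F_1-F_2$, the a priori bounds give $\int_\R\|F(\cdot,t+h)-F(\cdot,t)\|_*\dd t\leq C|h|$. Also $\|(\rho_h*_tF)(\cdot,t)\|_*\leq Ch^{-2}\|F\|_*$ for $0<h<1$. The left side of \eqref{eq:holder} is therefore at most $C(h+h^{-2}\|F\|_*)$ for all such $h$, and hence at most $C\|F\|_*^{1/3}$. This proves \eqref{eq:holder} with a smaller exponent. For single sources, test each time slice against functions equal to $1$ and to the coordinates on $D_0$.
\end{proof}

\appendix

\section{The Green function near a first arrival}\label{app:Green}

Fix $x\notin D_0$, and let $G(y,t)$ be the causal solution of $PG=\delta_x(y)\delta(t)$. For $\eta\in C_c^\infty(0,T)$, put $h_\eta(y,s)=\int G(y,t)\eta(t+s)\dd t$. This function solves $Ph_\eta=\delta_x\eta$ and vanishes for $s\geq T$. Away from $y=x$ it satisfies $\Delta h_\eta=nh_{\eta''}$. Iterated elliptic regularity, as in \cite[Appendix~A.2]{QXZ}, shows that it is smooth there. It also shows that, for some $k_0$, the $C^1$ norm of $h_\eta$ on a fixed neighborhood of $D_0\times[0,T_0]$ is at most $C\|\eta\|_{H^{k_0}}$. Since $P$ is formally symmetric, we have the reciprocity formula
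\begin{equation}\label{eq:reciprocity}
 \langle u(x,\cdot),\eta\rangle=\langle F,h_\eta\rangle.
\end{equation}
To justify it, replace $\delta_x$ by smooth approximations, integrate by parts, and pass to the limit using the same elliptic bounds. This proves \eqref{eq:forward}.

\begin{proof}[Proof of Lemma~\ref{lem:Green}]
Put $\tau=d(x,\cdot)$. The open set $\mathcal N=\R^3\setminus\Cut(x)$ is the diffeomorphic image of a star-shaped set under $\exp_x$, and $\tau^2$ is smooth on it. After conjugation by $n^{1/4}$, the operator $n^{-1}P$ is the wave operator of $g$ plus a smooth potential. The Hadamard construction (see \cite[Sections~2.1--2.3]{BGP} and \cite[Appendix~B]{QXZ}) therefore gives, for every $J$, a parametrix on $\mathcal N\times\R$ of the form
\begin{align*}
 G_J&=A(y)\delta(t-\tau)+\one_{\{t\geq\tau\}}\sum_{l=1}^JB_l(y)(t^2-\tau^2)^{l-1},\\
 PG_J&=\delta_x(y)\delta(t)+R_J,\qquad R_J=B(y)\one_{\{t\geq\tau\}}(t^2-\tau^2)^{J-1}.
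\end{align*}
The functions $\tau A$, $B_l$ and $B$ are smooth, and $\tau A>0$.

As $\eps\downarrow0$, the compact sets
\[
 K_\eps=\{z:\tau(z)+d(z,y_0)\leq\tau(y_0)+\eps\}
\]
decrease to the unique minimizing geodesic from $x$ to $y_0$, which lies in $\mathcal N$. Fix $\eps>0$ with $K_\eps\subset\mathcal N$, and choose $\chi\in C_c^\infty(\mathcal N)$ equal to one near $K_\eps$.

The function $\chi R_J$ is of class $C^{J-2}$. For large $J$, energy estimates and Sobolev embedding show that the causal solution $\widetilde G$ of $P\widetilde G=-\chi R_J$ is $C^1$. It vanishes for $t<\tau(y)$, by finite speed of propagation and the triangle inequality. Next,
\[
 P(G-\chi G_J-\widetilde G)=-[P,\chi]G_J,
\]
and the right side is supported in $\{(z,t):z\notin K_\eps,\ t\geq\tau(z)\}$. For such $z$ we have $\tau(z)+d(z,y)>\tau(y_0)+\eps-d(y,y_0)$. Hence $G=G_J+\widetilde G$ for $y$ near $y_0$ and $t<\tau(y_0)+\eps/2$. In that region,
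\[
 G(y,t)=A(y)\delta(t-\tau(y))+\one_{\{t\geq\tau(y)\}}V(y,t),\qquad V\in C^1.
\]
Insert this into \eqref{eq:reciprocity}. For a small ball $U$ and $b=r_x(Z_0)+\eps/4$, we obtain \eqref{eq:split} with $W((y,s),t)=V(y,t-s)$.
\end{proof}

\section{Sources that are silent at finitely many receivers}\label{app:silent}

\begin{proof}[Proof of Proposition~\ref{prop:silent}]
Since $n=1$, the waveform of $F$ at $x_i$ is $(r_i)_*(A_iF)$, with $A_i=(4\pi|y-x_i|)^{-1}$.

\step{Step 1: the trajectory.}
Choose an interior point $y_0$ of $D_0$ that lies on no line through two receivers. Put $s_0=T_0/2$ and
\[
 e_i=\frac{y_0-x_i}{|y_0-x_i|},\qquad J_i=r_i(y_0,s_0)+[-\eps,\eps].
\]
For $j\neq i$ we have $|e_i\cdot e_j|<1$. If $\eps$ is small, the set $\{(y_0+he_i,s_0):|h|\leq\eps\}$ is therefore mapped onto $J_i$ by $r_i$, and into the interior of $J_j$ by $r_j$. On this set the spatial gradients of $r_i$ and $r_j$ are independent. Through each of its points there is thus a short spatial segment, nearly orthogonal to $e_i$, on which $r_i$ is a regular parameter and
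\begin{equation}\label{eq:expand}
 |\mathrm dr_j/\mathrm dr_i|>2,\qquad r_j\in\operatorname{int}J_j\qquad\text{for all }j\neq i.
\end{equation}
Select finitely many of these segments such that the interiors of their $r_i$-ranges cover $J_i$.

These properties survive small perturbations in $\R^4$. We can therefore tilt and shift all the segments so that their time projections are nondegenerate, pairwise disjoint closed intervals that miss $s_0$. Denote them by $\gamma_{il}(t)$, parametrized by $t=r_i$. Join them into the world line of a piecewise linear trajectory $a$ in $D_0$ that rests at $y_0$ for $s$ near $s_0$.

\step{Step 2: the intensity.}
Let $\mathcal X$ be the Banach space of tuples $f=(f_i)$, with $f_i\in C^k(\R)$ supported in $J_i$, and norm $\|f\|=\max_i\|f_i^{(k)}\|_\infty$. Choose smooth $\chi_{il}$, supported inside the parameter intervals, with $\sum_l\chi_{il}=1$ on $J_i$. Then
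\[
 F_f=\sum_{i,l}A_i^{-1}(\gamma_{il})_*(\chi_{il}f_i\dd t)
\]
is a source with trajectory $a$ and continuous intensity. Its waveform at $x_j$ is
\[
 f_j+(\mathcal Bf)_j,\qquad
 (\mathcal Bf)_j=\sum_{i\neq j}\sum_lc_{jil}\cdot(f_i\circ\psi_{jil}),\qquad
 \psi_{jil}=(r_j\circ\gamma_{il})^{-1}.
\]
By \eqref{eq:expand}, $c_{jil}\in C_c^\infty(\operatorname{int}J_j)$ and $|\psi_{jil}'|\leq1/2$. Consequently
\[
 \|\mathcal Bf\|\leq C2^{-k}\|f\|+C_k\|f\|_{C^{k-1}},
\]
with $C$ independent of $k$. Fix $k\geq1$ with $C2^{-k}\leq1/2$. For $0\leq\sigma\leq1$ we get
\[
 \|f\|\leq2\|(\mathrm{Id}+\sigma\mathcal B)f\|+2C_k\|f\|_{C^{k-1}}.
\]
The embedding of $\mathcal X$ into $C^{k-1}$ is compact, so each $\mathrm{Id}+\sigma\mathcal B$ has closed range and finite-dimensional kernel. The index is constant along a continuous path of such operators \cite[Chapter~IV, \S5]{Kato}. Hence $\mathrm{Id}+\mathcal B$ has index zero, and its range has finite codimension.

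For smooth $\lambda_0$ supported close to $s_0$, the waveforms of $\lambda_0\delta_{y_0}$ form an element of $\mathcal X$. These $\lambda_0$ form an infinite-dimensional space, so for some $\lambda_0\not\equiv0$ that element equals $(\mathrm{Id}+\mathcal B)f$ with $f\in\mathcal X$. The source $\lambda_0\delta_{y_0}-F_f$ has trajectory $a$ and zero waveforms at all the receivers. It is nonzero because its two terms are supported at different times.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AET} H. Al Jebawy, A. El Badia and F. Triki, Inverse moving point source problem for the wave equation, \emph{Inverse Problems} 38 (2022), 125003.
\bibitem{BGP} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, European Mathematical Society, 2007.
\bibitem{BK} M. Boutin and G. Kemper, Global positioning: the uniqueness question and a new solution method, arXiv:2310.09261.
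\bibitem{FPR} D. Finch, S. K. Patch and Rakesh, Determining a function from its mean values over a family of spheres, \emph{SIAM J. Math. Anal.} 35 (2004), 1213--1240.
\bibitem{HKZ} G. Hu, Y. Kian and Y. Zhao, Uniqueness to some inverse source problems for the wave equation in unbounded domains, arXiv:1907.02619.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.
\bibitem{LHZ} M. Li, G. Hu and Y. Zhao, An inverse moving point source problem in electromagnetics, arXiv:2507.14440.
\bibitem{NIO} E. Nakaguchi, H. Inui and K. Ohnaka, An algebraic reconstruction of a moving point source for a scalar wave equation, \emph{Inverse Problems} 28 (2012), 065018.
\bibitem{Ohe} T. Ohe, Real-time reconstruction of moving point/dipole wave sources from boundary measurements, \emph{Inverse Probl. Sci. Eng.} 28 (2020), 1057--1102.
\bibitem{QXZ} D. Qiu, X. Xu and Y. Zhao, An inverse moving point source problem in inhomogeneous acoustic media: uniqueness, stability and reconstruction, arXiv:2610.36830.
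\bibitem{SU} P. Stefanov and G. Uhlmann, Thermoacoustic tomography with variable sound speed, \emph{Inverse Problems} 25 (2009), 075011.
\bibitem{Tataru} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.
\bibitem{WKT} S. Wang, M. Karamehmedovi\'c and F. Triki, Localization of moving sources: uniqueness, stability, and Bayesian inference, \emph{SIAM J. Appl. Math.} 83 (2023).
\bibitem{Yomdin} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, \emph{Math. Ann.} 264 (1983), 495--515.
\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Mathematics 1834, Springer, 2004.
\end{thebibliography}

\end{document}
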